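\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pbs}{\textsc{PBS}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}

\title{Tight Approximation Bounds for the\\ Simplification of Polyline Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In polyline bundle simplification, $\ell$ polylines on a common set of $n$ bends have to be simplified with error at most $\delta$. Each bend is kept in all polylines or in none, and the number of kept bends is to be minimized. The problem is known to be NP-hard to approximate within $n^{1/3-\eps}$. We raise this bound to $n^{1-\eps}$ and show that it persists if the solution may have error $\beta\delta$, for any constant $\beta<2$ under the Fr\'echet distance and for any constant $\beta$ under the Hausdorff distance. Both results hold for planar bundles of two polylines. For the Fr\'echet distance and $\beta=2$, we improve the known approximation ratio $\Oh(\log(\ell+n))$ to $\ln t+\ln\ln t+\Oh(1)$, where $t\le\ell$ is the largest number of polylines through one bend. The leading term is optimal unless $\mathrm{P}=\mathrm{NP}$. Finally, unless $\mathrm{FPT}=\mathrm{W[1]}$, the ratio achieved by keeping all bends is optimal up to a constant factor for every $\beta<2$.
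\end{abstract}

\section{Introduction}

Roads, rivers and transit lines are stored with far more detail than a small-scale map can show. The usual remedy is to replace each polyline by a subsequence of its bends, such that every new segment stays within a distance $\delta$ of the piece that it replaces. For one polyline, a smallest such subsequence is a shortest path in the graph of admissible shortcuts. It can therefore be found in polynomial time, for the Hausdorff distance as well as for the Fr\'echet distance~\cite{II88,God91}.

\paragraph*{From Strict to Relaxed Error Bounds}
When several polylines share bends, they should agree on which of them survive. Spoerhase, Storandt, and Zink~\cite{SSZ} formalized this as \emph{polyline bundle simplification} (\pbs). They proved that \pbs{} is NP-hard to approximate within $n^{1/3-\eps}$, where $n$ is the number of bends. They also showed that the ratio $\Oh(\log(\ell+n))$ is achievable for $\ell$ polylines if the output may have Fr\'echet error $2\delta$ and is compared to an optimum for $\delta$.

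This leaves three gaps. The trivial ratio $n$ is far above the lower bound. Neither result covers errors strictly between $\delta$ and $2\delta$. Moreover, the algorithm does not work for the Hausdorff distance. We close all three gaps.

\paragraph*{Related Work}
Bosch, Sch\"afer, Spoerhase, Storandt, and Zink~\cite{BSSSZ21} extended the bound $n^{1/3-\eps}$ to planar bundles of two polylines, and they solved bundles forming a rooted tree exactly. They asked whether better bi-criteria guarantees exist. The article~\cite{BSSSZ25} is the journal version of~\cite{SSZ,BSSSZ21}. To our knowledge, the bounds quoted so far are the best previous ones for \pbs. Hardness is also known for simplification without self-intersections~\cite{EM01} and for simplifying geometric graphs under Fr\'echet-like distances~\cite{FMW21}, but these problems have different feasible solutions.

We build on several earlier ideas. Long zigzags that punish a wrong choice, and their arrangement in a grid, come from~\cite{SSZ,BSSSZ21}. Obtaining a near-linear gap by attaching a huge penalty to a satisfiability instance is the approach of Halld\'orsson~\cite{Hal93} for independent domination. Our algorithm starts from the star cover relaxation of~\cite{SSZ}, which rests on a lemma of Agarwal et al.~\cite{AHMW05}. We thin out a fractional solution in the spirit of the filtering of Lin and Vitter~\cite{LV92} and compare the greedy algorithm to it, following Lov\'asz~\cite{Lov75}. Ratios of the form $\ln\Delta+\Oh(\log\log\Delta)$ are known for covering programs in which each variable occurs in at most $\Delta$ constraints~\cite{CHS}. For star covers, however, $\Delta$ can be linear in $n$ even for a single polyline.

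\paragraph*{Contribution}
Suppose that the output may have error $\beta\delta$. Our main result is that, for every $\beta<2$, it is NP-hard to approximate \pbs{} within $n^{1-\eps}$, even on planar bundles of two polylines (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For the Fr\'echet distance, this is best possible in three respects: the ratio $n$ is trivial, $\beta=2$ admits a logarithmic ratio, and a single polyline can be simplified optimally.

For the Hausdorff distance, the same hardness holds for \emph{every} constant $\beta$ (Theorem~\ref{thm:hausdorff}). Hence the bi-criteria algorithm of~\cite{SSZ} has no counterpart for this distance, a case that was left open there.

For the Fr\'echet distance and $\beta=2$, we obtain the ratio $\ln t+\ln\ln t+\Oh(1)$, where $t$ is the largest number of polylines containing the same bend (Theorem~\ref{thm:alg}). This ratio does not depend on $n$, and no constant $\beta$ allows $(1-\eps)\ln t$ (Theorem~\ref{thm:log}).

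Lastly, if $\mathrm{FPT}\neq\mathrm{W[1]}$, then for $\beta<2$ the ratio $n$ cannot be improved by any computable unbounded factor, even for three polylines (Theorem~\ref{thm:w1}).

\section{Formal Problem Definition}

An instance $(B,\mathcal L,\delta)$ consists of a set $B$ of $n$ distinct points in the plane, called \emph{bends}, a set $\mathcal L$ of $\ell$ polylines, and a threshold $\delta>0$. A polyline is a sequence of at least two bends without repetitions. The bundle is \emph{planar} if any two of its segments meet at most in a common endpoint. We write $L[a,b]$ for the part of a polyline $L$ between its bends $a$ and~$b$.

The \emph{Hausdorff distance} $d_H$ of two curves is the least $\rho$ such that each point of either curve is within distance $\rho$ of the other curve. The \emph{Fr\'echet distance} $d_F$ is the infimum of $\max_{\tau}\|f(\tau)-g(\tau)\|$ over all continuous monotone parametrizations $f,g$ of the two curves by $[0,1]$.

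\begin{definition}[Polyline Bundle Simplification~\cite{SSZ}]
Let $X\in\{F,H\}$. A set $S\subseteq B$ of \emph{kept} bends is \emph{$\rho$-valid} for $d_X$ if it contains both endpoints of every $L\in\mathcal L$, and $d_X(\overline{ab},L[a,b])\le\rho$ whenever $a$ and $b$ are consecutive kept bends of $L$. The minimum size of such a set is $\OPT_X(\rho)$. \pbs{} asks for a $\delta$-valid set of minimum size.
\end{definition}

\begin{definition}[Bi-criteria Approximation]
An \emph{$(\alpha,\beta)$-approximation} for $d_X$ is a polynomial-time algorithm that returns a $\beta\delta$-valid set of size at most $\alpha\cdot\OPT_X(\delta)$.
\end{definition}

We use the following elementary facts throughout.

\begin{observation}\label{obs}
Let $a$ and $b$ be bends of a polyline $L$.
\begin{enumerate}
\item[(a)] $d_H(\overline{ab},L[a,b])$ is the largest distance from a bend of $L[a,b]$ to $\overline{ab}$, and it is at most $d_F(\overline{ab},L[a,b])$.
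\item[(b)] If the inner bends of $L[a,b]$ can be assigned, in weakly monotone order, to points of $\overline{ab}$ at distance at most $\rho$, then $d_F(\overline{ab},L[a,b])\le\rho$.
\item[(c)] No line passes within distance $d$ of all three vertices of an isosceles right triangle whose legs are longer than $3d$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), the distance to $\overline{ab}$ is a convex function, so its maximum on $L[a,b]$ is attained at a bend. Conversely, the perpendicular through any $c\in\overline{ab}$ meets $L[a,b]$ in a point whose nearest point on $\overline{ab}$ is $c$. The inequality $d_H\le d_F$ is immediate from the definitions. For (b), interpolate the assignment linearly. For (c), a strip containing the triangle is at least as wide as its smallest altitude, which exceeds $3d/\sqrt2>2d$.
\end{proof}

\section{Hardness for Every Error Factor Below Two}\label{sec:main}

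In this section, we reduce \textsc{3-SAT} to \pbs. Let $\Phi$ be a formula with variables $x_1,\dots,x_N$ and non-empty clauses $C_1,\dots,C_m$, and let $\sigma=N+m$. Fix $\beta\in[1,2)$ and an integer $K\ge10$ with
\[
\beta<2-9/K .
\]
We use three kinds of gadgets. A \emph{clause gadget} has to keep a bend that it shares with one of its literals. A \emph{literal gadget} passes this choice on to the \emph{variable gadget}, which prevents contradictory choices. The first two kinds are special cases of one building block.

\medskip\noindent\textbf{Tracks.}
Let $W\ge8\delta$, and let $M$ be a positive multiple of $K$. Choose a Cartesian coordinate system and call its coordinates \emph{position} and \emph{offset}. A \emph{track} is a sequence of bends with strictly increasing positions that consists of
\begin{itemize}
\item a non-empty \emph{core}, whose bends have positions in $[-W,0]$ and offsets in $\{0,\delta\}$,
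\item a \emph{trap}, formed by the bends $(iW,(-1)^i\delta)$ for $i=1,\dots,M$, and
\item a last bend $((M+1)W,0)$.
\end{itemize}
A core bend is \emph{safe} if its offset is $0$; see Figure~\ref{fig:track}. A polyline may traverse a track in either direction. Within a track, ``first'' and ``last'' always refer to positions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,.6)--(.4,.6)--(.8,0)--(1.2,.6)--(2,-.6)--(3,.6)--(4,-.6)--(5,.6)--(6,-.6)--(7,.6)--(8,-.6)--(9,.6)--(10,0);
\draw[dashed,thick,green!50!black] (.8,0)--(10,0);
\draw[dotted,very thick,red] (1.2,.6)--(10,0);
\foreach \x/\y in {0/.6,.4/.6,1.2/.6,2/-.6,3/.6,4/-.6,5/.6,6/-.6,7/.6,8/-.6,9/.6,10/0}
  \fill (\x,\y) circle (1.5pt);
\draw[fill=white] (.8,0) circle (2.2pt);
\node at (.6,.95) {\small core};
\node at (5.5,.95) {\small trap};
\node at (.7,-.3) {\small safe};
\end{tikzpicture}
\caption{A track (schematic). Skipping the trap from a safe bend causes error $\delta$ (dashed). From any other core bend, the error is almost $2\delta$ (dotted).}
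\label{fig:track}
\end{figure}

\begin{claim}\label{clm:track}
Consider a track that is a contiguous part of a polyline, and let $S\subseteq B$.
\begin{enumerate}
\item[(a)] Suppose that $S$ contains the first and the last bend of the track but no trap bend, and that the last core bend in $S$ is safe. Then all segments induced by $S$ on the track have Fr\'echet error at most $\delta$.
\item[(b)] Suppose that $S$ is $\beta\delta$-valid for $d_H$ and that $|S|<M/K$. If $S$ contains a core bend, then the last core bend in $S$ is safe.
\end{enumerate}
\end{claim}

The calculations behind the three claims of this section are given in Appendix~\ref{app}. For the reduction, we set
\[
\delta=K,\qquad W=10\delta(\sigma+2),\qquad h=\Bigl\lfloor\sqrt{4\delta^2-(\delta+1)^2}\Bigr\rfloor ,
\]
so that $\delta\le h\le2\delta$. We choose $M\ge10\sigma$ later. Let $J$ be the set of integers between $1$ and $4N-1$ that are not divisible by $4$. The index $4i-3$ \emph{represents} the literal $x_i$, and the index $4i-1$ represents $\neg x_i$. The index $4i-2$ represents no literal. For $j\in J$ and $r\in\{1,\dots,m\}$, define the \emph{crossing bend}
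\[
c_{j,r}=\begin{cases}
(j+\delta,\,-10\delta r)&\text{if $j$ represents a literal of $C_r$,}\\
(j+\delta,\,-10\delta r+\delta)&\text{otherwise.}
\end{cases}
\]

\medskip\noindent\textbf{Literal Gadget.}
For every $j\in J$, including the indices $4i-2$, we build a vertical track called \emph{column}~$j$. Here, a point $(x,y)$ has position $y-h$ and offset $x-j$. The core is
\[
\bigl(j,-10\delta(m+1)\bigr),\ \ (j+\delta,-10\delta m-5\delta),\ \ c_{j,m},\dots,c_{j,1},\ \ (j+\delta,-5\delta),\ \ p_j,\ \ z_j,
\]
where $p_j=(j,0)$ and $z_j=(j+\delta,h)$. Only the first bend and $p_j$ are safe. So a small solution cannot keep $z_j$, and it has to keep $p_j$ once it keeps a crossing bend of the column.

\medskip\noindent\textbf{Clause Gadget.}
For $r\in\{0,\dots,m\}$, let $s_r=(1-9\delta,\,-10\delta r+\delta)$. For every clause $C_r$, we build a horizontal track called \emph{row}~$r$. Here, a point $(x,y)$ has position $x-\delta-4N$ and offset $y+10\delta r$. The core consists of $s_r$, followed by the bends $c_{j,r}$ in increasing order of $j\in J$. Its safe bends are exactly those $c_{j,r}$ for which $j$ represents a literal of~$C_r$.

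\medskip\noindent\textbf{Variable Gadget.}
One zigzag $v_0,\dots,v_{4N}$ serves all variables. We set $v_k=(k,0)$ for odd $k$ and $v_k=(k+\delta,h)$ for even $k$. Thus
\[
v_{4i-3}=p_{4i-3},\qquad v_{4i-2}=z_{4i-2},\qquad v_{4i-1}=p_{4i-1},
\]
while the bends $v_{4i}$ lie on no column.

\begin{claim}\label{clm:var}
In the variable gadget, every segment $\overline{v_kv_{k+3}}$ has Fr\'echet error at most $\delta$. For every $i$, the distance from $z_{4i-2}$ to $\overline{p_{4i-3}p_{4i-1}}$ exceeds $\beta\delta$.
\end{claim}

\medskip\noindent\textbf{Connecting the Gadgets.}
The polyline $L_1$ traverses the columns in increasing order of $j$, alternately upward and downward. The polyline $L_2$ starts with $v_{4N},\dots,v_0,s_0$. It then traverses the rows $1,\dots,m$, the odd ones from left to right and the even ones from right to left. The set $B$ consists of the bends of $L_1$ and $L_2$.

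\begin{claim}\label{clm:planar}
Neither $L_1$ nor $L_2$ intersects itself, and the bundle $\{L_1,L_2\}$ is planar.
\end{claim}

Each column has $m+M+6$ bends, and each row has $M+2$ bends that lie on no column. Only $s_0$ and the bends $v_{4i}$ remain. Since $M\ge10\sigma$, we obtain
\begin{equation}\label{eq:size}
\sigma M\ \le\ n=3N(m+M+6)+m(M+2)+N+2\ \le\ 10\sigma M .
\end{equation}
The next two lemmas relate the size of a solution to the satisfiability of $\Phi$.

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $\OPT_F(\delta)\le8\sigma$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Keep the first and the last bend of every track, the bend $s_0$, and all bends $v_{4i}$. Keep $p_j$ if $j$ represents a true literal. For every clause $C_r$, keep one bend $c_{j,r}$ such that $j$ represents a true literal of $C_r$. These are $8N+3m+2\le8\sigma$ bends.

In a row, the last kept core bend is the chosen crossing bend. In the column of a true literal, it is $p_j$. In every other column, it is the first bend. All of these are safe, so Claim~\ref{clm:track}(a) applies to every track. Between $v_{4i-4}$ and $v_{4i}$, we keep either only $v_{4i-3}$ or only $v_{4i-1}$. This yields one original segment and one segment of the form $\overline{v_kv_{k+3}}$, which is valid by Claim~\ref{clm:var}. All segments between gadgets are unchanged.
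\end{proof}

\begin{lemma}\label{lem:no}
If $\OPT_H(\beta\delta)<M/K$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $S$ be $\beta\delta$-valid with $|S|<M/K$, and let $r\in\{1,\dots,m\}$. We first show that $s_r\in S$. This is clear if $s_r$ is an endpoint of $L_2$. Otherwise, one neighbor of $s_r$ on $L_2$ is $s_r\pm(0,10\delta)$. The other one is $c_{1,r}$, which is within distance $\delta$ of $s_r+(10\delta,0)$. A segment skipping $s_r$ passes within $2\delta$ of $s_r$ and of both neighbors. Hence it passes within $3\delta$ of the vertices of an isosceles right triangle with legs $10\delta$, contrary to Observation~\ref{obs}(c).

So $S$ contains a core bend of row $r$. By Claim~\ref{clm:track}(b), it contains a safe one, that is, some $c_{j,r}$ such that $j$ represents a literal of $C_r$. In column $j$, the bend $c_{j,r}$ is not safe, and the only safe core bend after it is $p_j$. Claim~\ref{clm:track}(b) for this column gives $p_j\in S$. Call a literal \emph{selected} if its bend $p_j$ is in $S$. We have shown that every clause contains a selected literal.

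No bend $z_j$ is in $S$, since it is the last core bend of its column and is not safe. If both $x_i$ and $\neg x_i$ were selected, then $p_{4i-3}$ and $p_{4i-1}$ would be consecutive kept bends of $L_2$, which Claim~\ref{clm:var} rules out. Therefore some assignment makes all selected literals true, and it satisfies~$\Phi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\beta\in[1,2)$ and $\eps\in(0,1/2)$ be constants. For planar bundles of two polylines, it is NP-hard to distinguish between
\[
\OPT_F(\delta)\le n^{\eps}\qquad\text{and}\qquad\OPT_H(\beta\delta)\ge n^{1-\eps}.
\]
This holds even if all coordinates are integers of absolute value $\Oh(n)$.
\end{theorem}

\begin{proof}
By repeating clauses, we may assume that $\sigma\ge10K$. Set $M=K\sigma^{\lceil2/\eps\rceil}$. The instance can be built in polynomial time, and its coordinates are integers of absolute value $\Oh(MW)=\Oh(n)$. By~\eqref{eq:size}, we have $n^\eps\ge\sigma^2\ge10K\sigma$. If $\Phi$ is satisfiable, then Lemma~\ref{lem:yes} gives $\OPT_F(\delta)\le8\sigma\le n^\eps$. Otherwise, Lemma~\ref{lem:no} and~\eqref{eq:size} give
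\[
\OPT_H(\beta\delta)\ge\frac MK\ge\frac{n}{10K\sigma}\ge n^{1-\eps}.\qedhere
\]
\end{proof}

Since $\OPT_H(\rho)\le\OPT_F(\rho)$ for all $\rho$, the gap holds for each of the two distances. An $(n^{1-\eps},\beta)$-approximation would separate the two cases of Theorem~\ref{thm:main} for the constant $\eps/3$.

\begin{corollary}\label{cor:main}
Unless $\mathrm P=\mathrm{NP}$, \pbs{} has no $(n^{1-\eps},\beta)$-approximation for any $\eps>0$ and $\beta<2$. This holds for both distances, even on planar bundles of two polylines.
\end{corollary}

\section{Hardness for Every Error Factor under the Hausdorff Distance}

Under the Hausdorff distance, a segment may replace a polyline that runs back and forth along it. We use this freedom to build gadgets that tolerate any error factor. Let $\Phi$, $N$, $m$, and $\sigma$ be as before. Let $\beta$ be a positive integer, let $M$ be a positive even integer, and set
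\[
\delta=M+8N,\qquad R=10\beta\delta,\qquad Y=(2m+2)R .
\]
All gadgets are defined anew in this section.

\medskip\noindent\textbf{Variable Gadget.}
For every odd $j$ between $1$ and $8N-1$, \emph{strand} $j$ is the vertical segment between the bends $(j,R)$ and $(j,Y)$. It will be subdivided by the clause gadgets. Let $a_i=(8i,1)$ and $z_i=(8i-4,0)$. The gadget of $x_i$ starts at $a_{i-1}$, ascends strand $8i-7$, descends strand $8i-5$, visits $z_i$, ascends strand $8i-3$, descends strand $8i-1$, and ends at $a_i$. Strand $8i-7$ represents $x_i$, and strand $8i-1$ represents $\neg x_i$. The polyline $L_1$ is the concatenation of these gadgets.

\medskip\noindent\textbf{Clause Gadget.}
Let $y_r=(2r+1)R$. The gadget of $C_r$ consists of the bends $(-R,y_r)$ and $(0,y_r)$, one shared bend on each strand from left to right, and the bends $(8N,y_r)$ and $(8N+R,y_r)$. If strand $j$ represents a literal of $C_r$, then the shared bend is $(j,y_r-R)$ and is called \emph{low}. Otherwise, it is $(j,y_r)$.

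\medskip\noindent\textbf{Penalty Gadget.}
This gadget is the sequence
\[
(-MR,0),\ z_1,\dots,z_N,\ w_1,\dots,w_M,\qquad\text{where }w_i=\bigl((-1)^i\,iR,\,-i\bigr).
\]
The polyline $L_2$ traverses it backward and then visits $(-R,R)$. It continues with the gadgets of $C_1,\dots,C_m$, the odd ones from left to right and the even ones from right to left.

\medskip
The bundle is planar. Indeed, $L_1$ does not intersect itself and lies in $[0,8N]\times[0,Y]$. The clause gadgets are strictly $x$-monotone and lie in disjoint horizontal strips, in which $L_1$ consists only of the strands. The penalty gadget runs along the $x$-axis, which $L_1$ touches only in the bends $z_i$, and then descends strictly. The remaining segments of $L_2$ lie in $x\le-R$ or in $x\ge8N+R$, and they meet other segments only in common endpoints. Counting the bends yields
\begin{equation}\label{eq:sizeH}
n=M+4Nm+10N+4m+3 .
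\end{equation}

\begin{lemma}\label{lem:yesH}
If $\Phi$ is satisfiable, then $\OPT_H(\delta)\le3N+5m+4$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Keep all bends $a_i$ and both ends of each strand representing a true literal. In each clause gadget, keep the four unshared bends and one low bend on the strand of a true literal. Finally, keep $(-R,R)$, $(-MR,0)$, and $w_M$. We check validity by Observation~\ref{obs}(a).

Segments along a strand have error $0$. The only other new segment in the gadget of $x_i$ joins the top of a strand to $a_{i-1}$ or $a_i$. It spans the heights $[1,Y]$, and the gadget lies in a box of width $8$ with heights $[0,Y]$. So its error is at most $9\le\delta$. In a clause gadget, both new segments span the heights $[y_r-R,y_r]$, so their error is at most $8N\le\delta$. In the penalty gadget, every bend has vertical distance at most $M\le\delta$ from the segment between $(-MR,0)$ and $w_M=(MR,-M)$.
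\end{proof}

\begin{lemma}\label{lem:noH}
If $\OPT_H(\beta\delta)<M$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $S$ be $\beta\delta$-valid with $|S|<M$. Suppose that $S$ contains one of $z_1,\dots,z_N$, and denote the rightmost such bend by $w_0$. Let $w_i$ and $w_j$ with $0\le i<j$ be consecutive kept bends, and assume that $j\ge i+2$. The $x$-coordinate of $w_{j-1}$ has absolute value at least $(i+1)R$, and its sign is opposite to that of $w_j$. The $x$-coordinate of $w_i$ has absolute value at most $iR+\delta$. So $w_{j-1}$ has distance at least $R-\delta>\beta\delta$ from $\overline{w_iw_j}$, which is impossible. As the endpoint $w_M$ is kept, all of $w_1,\dots,w_M$ are kept, contrary to $|S|<M$. Hence no $z_i$ is in~$S$.

Call a literal \emph{selected} if its strand contains a kept bend. If both $x_i$ and $\neg x_i$ were selected, then the segment skipping $z_i$ on $L_1$ would have both endpoints at height at least $R$. This is impossible, since $z_i$ has height $0$.

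Now consider the gadget of $C_r$. Each of its two outermost bends is an endpoint of $L_2$ or joins a horizontal and a vertical segment of length at least $R=10\beta\delta$. By Observation~\ref{obs}(c), both are kept. If no low bend were kept, then the simplified gadget would lie on the line $y=y_r$, at distance $R$ from its low bends. So every clause contains a selected literal, and $\Phi$ is satisfiable.
\end{proof}

\begin{theorem}\label{thm:hausdorff}
Let $\beta\ge1$ and $\eps\in(0,1/2)$ be constants. For planar bundles of two polylines, it is NP-hard to distinguish between $\OPT_H(\delta)\le n^\eps$ and $\OPT_H(\beta\delta)\ge n-n^\eps$. In particular, there is no $(n^{1-\eps},\beta)$-approximation for $d_H$ unless $\mathrm P=\mathrm{NP}$. The same is true for $\beta=2^n$.
\end{theorem}

\begin{proof}
Round $\beta$ up, assume that $\sigma\ge11$, and set $M=2\sigma^{\lceil3/\eps\rceil}$. By~\eqref{eq:sizeH}, both $n-M$ and $3N+5m+4$ are at most $2\sigma^2\le n^\eps$. Now apply Lemmas~\ref{lem:yesH} and~\ref{lem:noH}. The number $n$ does not depend on $\beta$, and for $\beta=2^n$ all coordinates have $\Oh(n)$ bits.
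\end{proof}

\section{An Optimal Bi-criteria Approximation for the Fr\'echet Distance}

We now return to the Fr\'echet distance and allow the error $2\delta$. Let $t$ be the largest number of polylines that contain the same bend. We assume that $t\ge2$, as otherwise the polylines can be treated separately. The algorithm of~\cite{SSZ} solves a covering problem with one constraint per segment of each polyline, and its ratio depends on how many segments a shortcut can skip. We remove this dependence by merging constraints, guided by a linear program.

\paragraph*{Covers}
For a polyline $L=(b_1,\dots,b_q)$ and $1\le e<q$, let
\[
C_L(e)=\bigl\{\,b_j : j>e\text{ and }d_F(\overline{b_ib_j},L[b_i,b_j])\le\delta\text{ for some }i\le e\,\bigr\}.
\]
These sets can be computed in polynomial time~\cite{AG95}. A \emph{cover} is a set of bends that contains all endpoints of polylines and meets every set $C_L(e)$. This rephrases the star covers of~\cite{SSZ}. The next lemma is from that paper as well, and we include its short proof.

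\begin{lemma}[\cite{SSZ}]\label{lem:cover}
Every $\delta$-valid set is a cover, and every cover is $2\delta$-valid.
\end{lemma}

\begin{proof}
In a $\delta$-valid set, the first kept bend of $L$ after $b_e$ belongs to $C_L(e)$. For the second statement, we use a lemma of Agarwal et al.~\cite[Lemma~3.3]{AHMW05}: if $i\le e<f\le j$, then
\[
d_F(\overline{b_eb_f},L[b_e,b_f])\le2\,d_F(\overline{b_ib_j},L[b_i,b_j]).
\]
Let $b_e$ and $b_f$ with $e<f$ be consecutive bends of a cover on $L$. The cover contains some $b_j\in C_L(e)$, and necessarily $j\ge f$. For a suitable $i\le e$, the right-hand side is then at most $2\delta$.
\end{proof}

\paragraph*{Merging the Constraints}
For weights $x\colon B\to\mathbb R_{\ge0}$, let $x(A)$ be the total weight of the bends in $A$. We minimize $x(B)$ subject to $x(C_L(e))\ge1$ for all $L$ and $e$, and $x(b)\ge1$ for all endpoints $b$. Let $x$ be an optimal solution of this linear program, and let $\Lambda=x(B)$. By Lemma~\ref{lem:cover}, we have $2\le\Lambda\le\OPT_F(\delta)$.

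\begin{lemma}\label{lem:merge}
Given a rational $\gamma\in(0,1)$, we can compute in polynomial time a family $\mathcal D$ of at most $t\Lambda/\gamma$ sets of bends such that $x(D)\ge1-\gamma$ for all $D\in\mathcal D$, and every set $C_L(e)$ contains a member of $\mathcal D$ as a subset.
\end{lemma}

\begin{proof}
We scan each polyline $L=(b_1,\dots,b_q)$, starting with $e=1$. While $e<q$, let $f>e$ be the smallest index with
\[
x\bigl(C_L(e)\cap\{b_{e+1},\dots,b_f\}\bigr)>\gamma .
\]
This index exists because $x(C_L(e))\ge1$. We add $D=C_L(e)\cap\{b_f,\dots,b_q\}$ to $\mathcal D$ and continue with $f$ in place of $e$.

The minimality of $f$ gives $x(D)\ge1-\gamma$. Every bend of $D$ has index at least $f$ and ends a shortcut that starts at an index at most $e$. Hence $D\subseteq C_L(e')$ for all $e'$ with $e\le e'<f$. The ranges $\{b_{e+1},\dots,b_f\}$ of different steps are disjoint, and each has weight more than $\gamma$. So $L$ contributes at most $x(L)/\gamma$ sets. Finally, $\sum_{L\in\mathcal L}x(L)\le t\Lambda$.
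\end{proof}

\paragraph*{The Algorithm}
It remains to choose a bend from each set of $\mathcal D$.

\begin{theorem}\label{thm:alg}
For the Fr\'echet distance, \pbs{} has an $(\alpha,2)$-approximation with
\[
\alpha=\min\bigl\{\,t,\ \ln t+\ln(2+\ln t)+5\,\bigr\}.
\]
\end{theorem}

\begin{proof}
We compute two covers and return the smaller one. It is $2\delta$-valid by Lemma~\ref{lem:cover}.

The first cover is the union of optimal $\delta$-simplifications of the individual polylines. If $S^*$ is an optimal solution for the bundle, then this union has size at most $\sum_L|S^*\cap L|\le t|S^*|$.

For the second cover, let $g=\lceil\ln t\rceil$ and apply Lemma~\ref{lem:merge} with $\gamma=1/(g+1)$. Repeatedly choose a bend that lies in the largest number of sets of $\mathcal D$ not yet hit, until all sets are hit. Then add all endpoints of polylines.

If $U$ sets are not yet hit, then their weights sum to at least $(1-\gamma)U$. By averaging, some bend lies in at least $(1-\gamma)U/\Lambda$ of them. So after $k$ steps, at most $(t\Lambda/\gamma)\exp(-k(1-\gamma)/\Lambda)$ sets remain. This is at most $\Lambda$ for $k=\lceil\Lambda\ln(t/\gamma)/(1-\gamma)\rceil$, and then at most $\Lambda$ further steps follow. There are at most $\Lambda$ endpoints. Hence the size of the cover is at most
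\[
\Bigl(\frac{\ln(t/\gamma)}{1-\gamma}+3\Bigr)\Lambda
=\Bigl(\bigl(1+\tfrac1g\bigr)\bigl(\ln t+\ln(g+1)\bigr)+3\Bigr)\Lambda
\le\bigl(\ln t+\ln(g+1)+5\bigr)\Lambda ,
\]
where we used $\ln t\le g$ and $\ln(g+1)\le g$. The bound follows from $g+1\le2+\ln t$ and $\Lambda\le\OPT_F(\delta)$.
\end{proof}

For two polylines, the achievable ratio thus drops from $n^{1-\eps}$ to $2$ exactly when $\beta$ reaches~$2$.

\paragraph*{A Matching Lower Bound}
Dinur and Steurer~\cite{DS14} proved that, for every $\eps>0$, it is NP-hard to approximate \textsc{Set Cover} on a universe of size $\ell$ within $(1-\eps)\ln\ell$. Equivalently, this holds for \textsc{Hitting Set} with $\ell$ sets.

\begin{theorem}\label{thm:log}
Let $\beta\ge1$ and $\eps\in(0,1)$ be constants. Unless $\mathrm P=\mathrm{NP}$, there is no $(\alpha,\beta)$-approximation for $d_F$ with $\alpha\le(1-\eps)\ln t$ for all large $t$.
\end{theorem}

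\begin{proof}
Consider $\ell$ distinct non-empty subsets of $\{1,\dots,q\}$, and let $\tau$ be the size of a smallest hitting set. We may assume that $\tau$, and hence $\ell$, exceeds any given constant, since otherwise exhaustive search is polynomial. In particular, let $\tau\ge2/\eps$.

Represent the element $i$ by the bend $(0,i)$. Set $\delta=q$ and $R=\lceil\beta\delta\rceil+1$. For each set, create a polyline that starts at $(R,0)$, visits the elements of the set, and ends at $(R,1)$. Then $t=\ell$. If a polyline keeps no element, then its error is at least $R>\beta\delta$. Otherwise, each of its new segments has an element as an endpoint. Assigning all skipped bends to this endpoint shows that the error is at most $\delta$.

So for both thresholds $\delta$ and $\beta\delta$, the valid sets are the hitting sets together with the two endpoints. An algorithm as in the statement would find a hitting set of size at most $(1-\eps)(\tau+2)\ln\ell\le(1-\eps^2)\,\tau\ln\ell$.
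\end{proof}

This reduction has $n=q+2$. It therefore also addresses the question of~\cite{SSZ} whether $\ell$ can be dropped from the ratio $\Oh(\log(\ell+n))$. An $(\Oh(\log n),\beta)$-approximation would approximate \textsc{Set Cover} with $q$ sets within $\Oh(\log q)$. Nelson~\cite{Nel07} excludes even the ratio $\Oh\bigl(2^{\log^{1-1/(\log\log q)^c}q}\bigr)$, for any $c<1/2$, unless \textsc{SAT} can be decided in slightly subexponential time.

\section{Fixed-Parameter Intractability}

For any constant $c$ and large $n$, the ratio $n/c$ is easy to achieve: try all sets of fewer than $c$ bends, and keep all bends if none of them is valid. We show that nothing more is possible for $\beta<2$. The reason is that \pbs{} is hard when parameterized by the size of the solution, although it is fixed-parameter tractable in the number of shared bends~\cite{SSZ}. The bundles in this section are not planar.

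\begin{theorem}\label{thm:w1}
Let $\beta\in[1,2)$, and let $g$ be a computable, non-decreasing, and unbounded positive function. Unless $\mathrm{FPT}=\mathrm{W[1]}$, \pbs{} has no $(n/g(n),\beta)$-approximation. Moreover, \pbs{} is W[1]-hard when parameterized by the number of kept bends. Both statements hold for both distances and for three polylines.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}. Given a graph with vertex classes $V_1,\dots,V_k$, this problem asks for a clique with one vertex from each class. It is W[1]-hard with parameter~$k$~\cite{FHRV09}. For $i\ne j$, let $P_{ij}$ be the set of adjacent pairs $(u,v)\in V_i\times V_j$, and let $P_{ii}=\{(u,u):u\in V_i\}$. We may assume that all these sets are non-empty. Each of their pairs becomes a bend.

The polyline $L_1$ consists of $k$ blocks, delimited by $k+1$ bends called \emph{anchors}. Block $i$ lists the pairs whose first entry is in $V_i$, grouped by this entry. Between any two consecutive groups, we insert a new bend called a \emph{separator}. The polyline $L_2$ is built in the same way from the second entries, with its own anchors and separators.

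Let $w\ge k^2$ be the total number of pairs, anchors, and separators. Choose $K$ as in Section~\ref{sec:main}, and set $\delta=Kw$, $W=10\delta$, and $y_0=2w-\delta$. We give these $w$ bends distinct integer $x$-coordinates in $[-w,0]$. Separators get height $\delta$, anchors get height $w$, and pairs get height $y_0$. Then every anchor is within distance $\delta$ of every pair and every separator, and any two pairs are within distance $\delta$. In contrast, a separator has distance at least $2\delta-2w>\beta\delta$ from every segment between two pairs.

The polyline $L_3$ begins with a track with position $x$, offset $y$, and a trap of $M$ bends. Its core consists of the safe bend $(-w-1,0)$, followed by all separators from left to right. After the track, $L_3$ visits bends $o_0,\dots,o_{k^2}$, where $o_r=(-r,\,y_0-10\delta)$ for even $r$ and $o_r=(10\delta-r,\,y_0)$ for odd $r$. Between $o_{r-1}$ and $o_r$, it lists the $r$-th of the $k^2$ sets $P_{ij}$. In total, $n=M+w+k^2+3$.

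Suppose that $u_1,\dots,u_k$ is a multicolored clique. Keep the pairs $(u_i,u_j)$ for all $i$ and $j$, all anchors, all bends $o_r$, and both ends of the track. These are $\kappa=2k^2+2k+5$ bends. The track is simplified validly by Claim~\ref{clm:track}(a). In each block, the kept pairs belong to one group. So every other segment that skips a bend either has an anchor as an endpoint, or has a pair as an endpoint and skips only pairs. Assigning the skipped bends to this endpoint shows that $\OPT_F(\delta)\le\kappa$.

Conversely, let $S$ be $\beta\delta$-valid for $d_H$ with $|S|<M/K$. By Claim~\ref{clm:track}(b), $S$ contains no separator. It meets every set $P_{ij}$, since a segment of $L_3$ skipping all of $P_{ij}$ would pass within $3\delta$ of $(0,y_0)$, $(0,y_0-10\delta)$, and $(10\delta,y_0)$, contrary to Observation~\ref{obs}(c). Within a block, all kept pairs belong to one group, as otherwise a segment between two pairs would skip a separator. Thus $L_1$ determines a vertex $u_i\in V_i$ for each $i$, and $L_2$ determines a vertex $v_j\in V_j$ for each $j$, such that $(u_i,v_j)\in P_{ij}$ for all $i$ and $j$. The case $i=j$ gives $u_i=v_i$, and so $u_1,\dots,u_k$ is a clique.

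Now let $M$ be the smallest multiple of $K$ with $M\ge w+k^2+3$, $M>K\kappa$, and $g(M)>2K\kappa$. It is bounded by a polynomial in the size of the graph plus a computable function of $k$. A clique exists if and only if $\kappa$ bends suffice, which proves W[1]-hardness. Furthermore, $M\le n\le2M$. If there is a clique, then an $(n/g(n),\beta)$-approximation returns at most $\kappa n/g(n)<M/K$ bends. Otherwise, it returns at least $M/K$ bends. It would therefore solve \textsc{Multicolored Clique} in FPT time.
\end{proof}

\section{Conclusion and Outlook}

Under the Fr\'echet distance, the approximability of \pbs{} has a sharp threshold at twice the error bound. Below it, the ratio $n^{1-\eps}$ is out of reach even for two polylines in a planar bundle. From the threshold on, the optimal ratio in terms of $t$ is $(1+o(1))\ln t$. Under the Hausdorff distance, no constant relaxation helps. Some questions remain.

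\begin{itemize}
\item The algorithm of Theorem~\ref{thm:alg} solves a linear program, whereas that of~\cite{SSZ} is combinatorial and takes $\Oh(\ell n^3)$ time. Can the new ratio be reached in the same time?
\item The bundles in Theorem~\ref{thm:log} are not planar. Do planar bundles admit an $(\Oh(1),2)$-approximation?
\item Does Theorem~\ref{thm:w1} extend to planar bundles, or to two polylines?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AHMW05} P.~K. Agarwal, S.~Har-Peled, N.~H. Mustafa, and Y.~Wang. Near-linear time approximation algorithms for curve simplification. \emph{Algorithmica}, 42(3--4):203--219, 2005.

\bibitem{AG95} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{BSSSZ21} Y.~Bosch, P.~Sch\"afer, J.~Spoerhase, S.~Storandt, and J.~Zink. Consistent simplification of polyline tree bundles. In \emph{Proc. COCOON}, LNCS 13025, pages 231--243, 2021. arXiv:2108.10790.

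\bibitem{BSSSZ25} Y.~Bosch, P.~Sch\"afer, J.~Spoerhase, S.~Storandt, and J.~Zink. Simplification of polyline bundles of graphs and trees. \emph{J. Comput. Geom.}, 16(1):203--252, 2025.

\bibitem{CHS} A.~Chen, D.~G. Harris, and A.~Srinivasan. Partial resampling to approximate covering integer programs. arXiv:1507.07402, 2015.

\bibitem{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{Proc. STOC}, pages 624--633, 2014.

\bibitem{EM01} R.~Estkowski and J.~S.~B. Mitchell. Simplifying a polygonal subdivision while keeping it simple. In \emph{Proc. SoCG}, pages 40--49, 2001.

\bibitem{FHRV09} M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theor. Comput. Sci.}, 410(1):53--61, 2009.

\bibitem{FMW21} O.~Filtser, M.~Mirzanezhad, and C.~Wenk. Minimum-complexity graph simplification under Fr\'echet-like distances. arXiv:2111.02591, 2021.

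\bibitem{God91} M.~Godau. A natural metric for curves: computing the distance for polygonal chains and approximation algorithms. In \emph{Proc. STACS}, pages 127--136, 1991.

\bibitem{Hal93} M.~M. Halld\'orsson. Approximating the minimum maximal independence number. \emph{Inf. Process. Lett.}, 46(4):169--172, 1993.

\bibitem{II88} H.~Imai and M.~Iri. Polygonal approximations of a curve: formulations and algorithms. In \emph{Computational Morphology}, pages 71--86. North-Holland, 1988.

\bibitem{LV92} J.-H. Lin and J.~S. Vitter. $\epsilon$-approximations with minimum packing constraint violation. In \emph{Proc. STOC}, pages 771--782, 1992.

\bibitem{Lov75} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.}, 13(4):383--390, 1975.

\bibitem{Nel07} J.~Nelson. A note on set cover inapproximability independent of universe size. \emph{Electronic Colloquium on Computational Complexity}, TR07-105, 2007.

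\bibitem{SSZ} J.~Spoerhase, S.~Storandt, and J.~Zink. Simplification of polyline bundles. In \emph{Proc. SWAT}, 2020. arXiv:1907.05296.

\end{thebibliography}

\appendix
\section{Omitted Proofs of Section~\ref{sec:main}}\label{app}

\begin{proof}[Proof of Claim~\ref{clm:track}]
(a) Assign each skipped bend to the point of the new segment that has the same position. A segment between two core bends has offsets in $[0,\delta]$, and so have the bends that it skips. The segment from the last kept core bend to the last bend of the track has offset $0$, and the bends that it skips have offsets in $[-\delta,\delta]$. In both cases, Observation~\ref{obs}(b) applies.

(b) Suppose that the last core bend in $S$ has offset $\delta$. Denote it by $u_0$, and denote the trap bends by $u_1,\dots,u_M$. Then $u_i$ has offset $(-1)^i\delta$ for all $i\ge0$. We show the following:
\begin{quote}
If $u_i\in S$ and $i+K\le M$, then $S$ contains one of $u_{i+1},\dots,u_{i+K}$.
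\end{quote}
Applying this $M/K$ times, starting from $u_0$, contradicts $|S|<M/K$.

Assume that the statement fails for some $i$. Since the endpoints of the polyline are kept, the simplification has a segment that starts at $u_i$ and skips $u_{i+1},\dots,u_{i+K}$. Move the origin to $u_i$ and, if $i$ is odd, reflect the offsets. Then
\[
u_{i+1}=(\xi,-2\delta)\ \text{ with }0<\xi\le2W,\qquad
u_{i+K}=(\xi',\eta)\ \text{ with }\xi'\ge KW,\ |\eta|\le2\delta .
\]
Let $(\nu_1,\nu_2)$ be a unit normal of the line through the segment. This line contains the origin and passes within $2\delta$ of $u_{i+K}$. So $|\nu_1\xi'+\nu_2\eta|\le2\delta$, which gives $|\nu_1|\le4\delta/(KW)$. Using $|\nu_2|\ge1-|\nu_1|$ and $W\ge8\delta$, the distance from $u_{i+1}$ to the line is
\[
|\nu_1\xi-2\delta\nu_2|\ \ge\ 2\delta-(2\delta+2W)|\nu_1|\ \ge\ 2\delta-\frac{\delta}{K}-\frac{8\delta}{K}\ >\ \beta\delta .
\]
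This contradicts the validity of $S$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:var}]
The choice of $h$ gives
\[
\|(\delta+1,h)\|\le2\delta<\|(\delta+1,h+1)\| .
\]
The midpoint of $\overline{v_kv_{k+3}}$ is $\bigl(k+\frac{3+\delta}{2},\frac h2\bigr)$. The bends $v_{k+1}$ and $v_{k+2}$ differ from it by $\pm\frac12(\delta+1,h)$ if $k$ is even, and by $\pm\frac12(\delta-1,h)$ if $k$ is odd. These vectors have length at most $\delta$. Assigning both bends to the midpoint proves the first statement.

The point of $\overline{p_{4i-3}p_{4i-1}}$ nearest to $z_{4i-2}$ is $p_{4i-1}$. As $\delta=K$, their distance is
\[
\|(\delta-1,h)\|\ge\|(\delta+1,h+1)\|-\sqrt5>2\delta-3=\Bigl(2-\frac3K\Bigr)\delta>\beta\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:planar}]
We refer to $\overline{s_0s_1}$ and to the segments between consecutive columns or rows as \emph{links}.

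In each column, the crossing bends merely subdivide a vertical segment. As curves, the columns are therefore distinct horizontal translates of one strictly $y$-monotone curve, and so they are disjoint. The links of $L_1$ are pairwise disjoint horizontal segments at the lowest and the highest level of the columns, and each joins two adjacent columns. Hence $L_1$ does not intersect itself.

Row $r$ is strictly $x$-monotone and lies in the strip $|y+10\delta r|\le\delta$. These strips are disjoint and lie below the $x$-axis. The links of $L_2$ are pairwise disjoint vertical segments on the lines $x=1-9\delta$ and $x=\delta+4N+(M+1)W$, and each meets the rest of $L_2$ only in its own endpoints. The remaining part $s_0,v_0,\dots,v_{4N}$ lies in the strip $0\le y\le h$. For $\varphi(x,y)=x-\delta y/h$, we have $\varphi(s_0)<0$ and $\varphi(v_k)=k$. So this part is strictly monotone with respect to $\varphi$. Hence $L_2$ does not intersect itself.

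It remains to compare the two polylines. The links of $L_1$ lie above or below all of $L_2$, and the links of $L_2$ lie to the left or to the right of all of $L_1$. In the strip of row $r$, column $j$ is given by $x=j+\delta$, so it meets the row only in $c_{j,r}$. In the strip $0\le y\le h$, column $j$ is given by $\varphi=j$, so it meets $L_2$ there only in $v_j$. All these points are bends of both polylines.
\end{proof}

\end{document}
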